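\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\power}{\mathcal{P}}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Coll}{Coll}

\title{Approachable Free Subsets and\\ Intersections of Iterated Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adolf and Ben-Neria proved that the Approachable Bounded Subset Property, and with it Pereira's Approachable Free Subset Property, can hold on a subsequence of the $\aleph_n$'s, relative to a cardinal $\lambda$ in which the Mitchell orders of smaller cardinals are unbounded. We give a short proof from the same hypothesis. After the preparation of Gitik with which their argument also begins, we use no Prikry-type forcing and no scales. The property is read off from the intersection of an $\omega$-sequence of iterated ultrapowers.
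\end{abstract}

\section{Introduction}

A set is free in an algebra if none of its elements is generated by the others. Shelah \cite{Sh} showed that a counterexample to the PCF conjecture on an interval of regular cardinals would produce infinite free sets. Pereira \cite{Pe} observed that these sets come from characteristic functions of internally approachable structures, and he formulated a principle to capture this. We work with the following versions from \cite{AB}.

Throughout, $\vec\tau=\la\tau_n\mid n<\omega\ra$ is an increasing sequence of regular uncountable cardinals with supremum $\tau$, and $f[u]$ is the pointwise image of $u$ under $f$.

\begin{definition}
A structure $X\prec H_\theta$ is \textbf{internally approachable} if it is the union of a sequence $\la X_i\mid i<\rho\ra$ of elementary substructures, where $\cf(\rho)>\omega$ and every proper initial segment of the sequence belongs to $X$. We write $\chi_X(n)=\sup(X\cap\tau_n)$.
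\end{definition}

\begin{definition}
The \textbf{Approachable Bounded Subset Property (ABSP)} holds with respect to $\vec\tau$ if the following is true for all large regular $\theta$ and all internally approachable $X\prec H_\theta$ with $\vec\tau\in X$ and $|X|<\tau$. There is $m<\omega$ such that for every $F:[\tau]^{<\omega}\to\tau$ in $X$, every $d\geq m$, and every finite $u\subseteq\omega\setminus m$ with $d\notin u$,
\[
F(\chi_X[u])<\tau_d\quad\Longrightarrow\quad F(\chi_X[u])<\chi_X(d).
\]
The \textbf{Approachable Free Subset Property (AFSP)} is the weaker statement in which this implication is replaced by $F(\chi_X[u])\neq\chi_X(d)$.
\end{definition}

Pereira proved that AFSP fails if $\prod_n\tau_n$ carries a continuous tree-like scale, and Gitik \cite{Gi08} constructed a model with a product that carries no such scale. The consistency of AFSP itself was established by Adolf and Ben-Neria. Our aim is a new proof of their theorem \cite[Theorem 4]{AB}, in the strong form obtained in Section 2 of their paper.

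\begin{theorem}\label{main}
Let $r\geq1$ be an integer. Relative to the existence of a cardinal $\lambda$ such that $\{o(\mu)\mid\mu<\lambda\}$ is unbounded in $\lambda$, it is consistent that ABSP, and hence AFSP, holds with respect to $\la\aleph_{(r+1)n+2}\mid n<\omega\ra$.
\end{theorem}

The case $r=2$ is the sequence $\la\aleph_{3n+2}\ra_n$ of \cite[Section 2.1]{AB}. By Pereira's result, the product has no continuous tree-like scale in the resulting model. Adolf and Ben-Neria also prove, by fine structure and covering, that the hypothesis is optimal \cite[Theorems 5 and 6]{AB}. Those are separate results, which we neither use nor reprove.

The proof in \cite{AB} starts with Gitik's iteration for changing cofinalities \cite{Gi86}, which turns Mitchell-increasing sequences of measures into Rudin--Keisler increasing ones. It then adds a continuous scale by an extender-based Prikry forcing. ABSP is derived from a strong Prikry property, a properness lemma and a pressing-down argument, and a second forcing with interleaved collapses reaches $\aleph_\omega$.

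We keep the first step, though we need only one ultrafilter on each relevant cardinal and no Rudin--Keisler structure. The rest is replaced by the following observation.
\begin{quote}
Suppose $j:V\to M$ has critical point $\lambda$ and $\cf^V(j(\lambda))<\lambda$. Then every function in $M$ with values in $j(\lambda)$ is bounded on $\rng(j)$.
\end{quote}
Indeed, fewer than $\lambda$ points of $\rng(j)$ would witness unboundedness. The set of these points belongs to $M$, where $j(\lambda)$ is regular. We apply $\omega$ such embeddings in succession and intersect the models. A function in the intersection lies in every target model, so the observation applies to it at every stage. A generic well-ordering then restores the Axiom of Choice.

Intersections of iterated ultrapowers were first studied by Bukovsk\'y \cite{Bu} and Dehornoy \cite{De}; see Hayut \cite{Ha} for a recent treatment. The closest earlier method is that of Ben-Neria, Hayut and Unger \cite{BHU}, who analyze extender-based forcings by carrying a generic for a closed product along an iteration. We borrow that device, which is used with collapses in \cite{GHS}. Unlike these authors, we do not identify the resulting model with a Prikry-type extension. Short extenders with closed ultrapowers are obtained from the same hypothesis in \cite{BGNU} and \cite{AB}, and Lemma \ref{emb} is a variant of that idea.

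\medskip
\noindent\textbf{Plan of the paper.} The rest of \textbf{this section} reduces ABSP to a statement about subsets of $\tau$ and constructs the embeddings. \textbf{Section \ref{sec:model}} proves Theorem \ref{main}. \textbf{Section \ref{sec:open}} lists some questions.

\subsection{Preliminaries}

A poset is $\kappa$-closed if chains of length less than $\kappa$ have common extensions. For regular $\kappa$ and any ordinal $\delta$, the Levy collapse $\Coll(\kappa,{<}\delta)$ consists of the partial functions $p$ on $\delta\times\kappa$ of size less than $\kappa$ with $p(\alpha,\xi)<\alpha$. We use the product lemma and the standard properties of finite products of Levy collapses freely.

\subsubsection{Bounding sets and internally approachable structures}

\begin{definition}\label{bdg}
A set $D\subseteq\prod_n\tau_n$ is a \textbf{bounding set} if it satisfies the following.
\begin{enumerate}
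\item[(a)] Every member of $\prod_n\tau_n$ is dominated pointwise by a member of $D$.
\item[(b)] Let $\mu<\tau$ be regular and uncountable, let $\la t_i\mid i<\mu\ra$ be a sequence from $D$, and let $t\in\prod_n\tau_n$. If for all large $n$ the sequence $\la t_i(n)\mid i<\mu\ra$ is nondecreasing with supremum $t(n)$, then $t\in D$.
\item[(c)] For every sequence of functions $F_d:[\tau]^{<\omega}\to\tau_d$ $(d<\omega)$ there is $b\in\prod_d\tau_d$ with this property: for each $t\in D$ and all large $d$,
\[
F_d(t[u])<b(d)\quad\text{for every finite }u\subseteq\omega\setminus(d+1).
\]
\end{enumerate}
\end{definition}

The first half of the next proof adapts the folklore argument relating characteristic functions to continuous scales.

\begin{lemma}\label{reduction}
If there is a bounding set for $\vec\tau$, then ABSP holds with respect to $\vec\tau$.
\end{lemma}

\begin{proof}
Let $\theta>2^\tau$ be regular and let $X\prec H_\theta$ be internally approachable, with $\vec\tau\in X$ and $|X|<\tau_{m_0}$. By elementarity there is a bounding set $D\in X$. Let $\la X_i\mid i<\rho\ra$ witness approachability. Since $\rho\subseteq X$, we have $\mu=\cf(\rho)<\tau$. Taking unions of initial segments, we write $X$ as the union of an increasing chain $\la Y_i\mid i<\mu\ra$ of sets $Y_i\in X$. Define $t(n)=\chi_X(n)$ for $n\geq m_0$, and $t(n)=0$ otherwise.

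We first show that $t\in D$. By (a) and elementarity, choose $t_i\in D\cap X$ with $t_i(n)\geq\sup(Y_i\cap\tau_n)$ for all $n\geq m_0$. Each $\rng(t_i)$ is a countable subset of $X$. So after passing to a cofinal subsequence we may assume that $\rng(t_i)\subseteq Y_{i'}$ whenever $i<i'$. Then for $n\geq m_0$ the sequence $\la t_i(n)\mid i<\mu\ra$ is nondecreasing with supremum $t(n)$, and (b) gives $t\in D$.

For $i<\mu$, $d>m_0$ and $y\in[\tau]^{<\omega}$, let
\[
F^i_d(y)=\sup\bigl(\tau_d\cap\{F(x\cup y)\mid x\in[\tau_{d-1}]^{<\omega},\ F\in Y_i,\ F:[\tau]^{<\omega}\to\tau\}\bigr).
\]
This is the supremum of at most $\tau_{d-1}$ ordinals, so it is below $\tau_d$. Let $F^i_d=0$ for $d\leq m_0$. The sequence $\la F^i_d\mid d<\omega\ra$ belongs to $X$, so (c) holds for it with some $b_i\in X$. In particular $b_i(d)\leq\chi_X(d)$ for all $d$. As $t\in D$, there is $m_i>m_0$ such that
\[
F^i_d(t[u])<\chi_X(d)\quad\text{for all }d\geq m_i\text{ and all finite }u\subseteq\omega\setminus(d+1).
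\]
Choose $m$ with $m_i=m$ for unboundedly many $i<\mu$. Given $F$, $d$ and $u$ as in the definition of ABSP, take such an $i$ with $F\in Y_i$. Since $t[u\cap d]\subseteq\tau_{d-1}$, if $F(t[u])<\tau_d$ then
\[
F(t[u])\leq F^i_d(t[u\setminus d])<\chi_X(d).\qedhere
\]
\end{proof}

\subsubsection{Ultrapowers}

\begin{definition}
Let $\kappa<\lambda$ be regular and uncountable. An ultrafilter on $\lambda$ is \textbf{$\kappa$-suitable} if it is $\lambda$-complete and contains every club of $\lambda$, as well as the set $\{\alpha<\lambda\mid\cf(\alpha)=\kappa\}$.
\end{definition}

\begin{lemma}\label{emb}
From a $\kappa$-suitable ultrafilter $W$ on $\lambda$ one can uniformly define an elementary embedding $i=i_W:V\to M$, with $M$ transitive and $\crit(i)=\lambda$, such that:
\begin{enumerate}
\item[(1)] $\cf(i(\lambda))=\kappa$;
\item[(2)] $M$ is closed under sequences of length less than $\kappa$;
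\item[(3)] $i$ is continuous at every limit ordinal of cofinality different from $\lambda$;
\item[(4)] if $\T$ is $\lambda^+$-closed and $H\subseteq\T$ is generic over $V$, then $i[H]$ generates a filter on $i(\T)$ which is generic over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k:V\to P$ be the ultrapower by $W$ and let $\delta=[\mathrm{id}]_W$. Then $\delta\in k(C)$ for every club $C\subseteq\lambda$. So $\delta$ is closed under pairing and under $k(f)$ for every $f:\lambda\to\lambda$. Also $\cf(\delta)=\kappa$ in $P$, and hence in $V$, because $P$ is closed under $\lambda$-sequences. The hull
\[
Z=\{k(f)(a)\mid f:\lambda\to V,\ a<\delta\}\prec P
\]
therefore satisfies $Z\cap k(\lambda)=\delta$. Let $\pi:Z\to M$ be the transitive collapse and let $i=\pi\circ k$. Then $\crit(i)=\lambda$ and $i(\lambda)=\delta$, which gives (1). Every element of $M$ has the form $i(f)(a)$ with $f:\lambda\to V$ and $a<\delta$.

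For (2), fix a bijection $e:\lambda\to V_\lambda$. We have $e[\alpha]=V_\alpha$ for club many $\alpha$, so $V^P_\delta=k(e)[\delta]\subseteq Z$. Consider a sequence $\la k(f_\xi)(a_\xi)\mid\xi<\nu\ra$ from $Z$ with $\nu<\kappa$. The sequence $\la a_\xi\mid\xi<\nu\ra$ lies in $P$ and is bounded in $\delta$, so it belongs to $V^P_\delta\subseteq Z$. Moreover $\la k(f_\xi)\mid\xi<\nu\ra=k(\la f_\xi\mid\xi<\nu\ra)\in Z$. Thus the given sequence is in $Z$, and applying $\pi$ yields (2).

The remaining items are standard (see \cite[Proposition 15.1]{Cu} for (4)). Continuity at cofinalities below the critical point is immediate. If $\cf(\gamma)>\lambda$, then every $f:\lambda\to\gamma$ is bounded, so $i[\gamma]$ is cofinal in $i(\gamma)$. Finally, a dense open subset of $i(\T)$ in $M$ has the form $i(f)(a)$, where each $f(\alpha)$ is dense open in $\T$. It contains $i(p)$ for any $p\in H\cap\bigcap_{\alpha<\lambda}f(\alpha)$, and such a $p$ exists by closure.
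\end{proof}

\section{A model of the Approachable Bounded Subset Property}\label{sec:model}

Fix $r\geq1$. The construction needs a ground model with sequences $\la\kappa_n,\lambda_n,W_n\mid n<\omega\ra$ such that
\begin{equation}\tag{$*$}
\kappa_0=\omega_1,\qquad\kappa_{n+1}=\lambda_n^{+r},\qquad W_n\text{ is a $\kappa_n$-suitable ultrafilter on }\lambda_n.
\end{equation}
If the $\lambda_n$ are strongly compact, such ultrafilters exist outright: extend the club filter restricted to cofinality $\kappa_n$. Gitik's preparation serves only to obtain $(*)$ from the weaker hypothesis of Theorem \ref{main}.

Let $\lambda$ be the least infinite cardinal satisfying that hypothesis. Then $o(\mu)<\mu$ for all measurable $\mu<\lambda$, since otherwise $\mu$ would be a smaller example. So for each $\delta<\lambda$ there is $\mu\in(\delta,\lambda)$ with $o(\mu)>\delta$. Passing to Mitchell's inner model \cite{Mi}, we may assume that GCH holds and that these orders are given by a coherent sequence of normal measures $\vec U=\la U(\alpha,\beta)\mid\beta<o^{\vec U}(\alpha)\ra$. Put $\kappa_0=\omega_1$, let $\lambda_n$ be least above $\kappa_n$ with $o^{\vec U}(\lambda_n)>\kappa_n$, and put $\kappa_{n+1}=\lambda_n^{+r}$.

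\begin{fact}[Gitik \cite{Gi86}; see also {\cite[Section 6]{BP}}]\label{gitik}
In this situation, Gitik's Easton support iteration, applied to the cardinals of positive order in the intervals $(\kappa_n,\lambda_n)$, preserves cardinals. For each $n$:
\begin{enumerate}
\item[(1)] the iteration below $\lambda_n$ is $\lambda_n$-c.c., and the rest adds no subsets of $\lambda_n$;
\item[(2)] every $\alpha\in(\kappa_n,\lambda_n)$ with $o^{\vec U}(\alpha)=\kappa_n$ acquires cofinality $\kappa_n$;
\item[(3)] in the extension, $U(\lambda_n,\kappa_n)$ is contained in a $\lambda_n$-complete ultrafilter $W_n$.
\end{enumerate}
\end{fact}

By (1), each club of $\lambda_n$ in the extension contains a ground model club, and so belongs to $W_n$. By coherence, $U(\lambda_n,\kappa_n)$ concentrates on cardinals of order $\kappa_n$. So by (2), $W_n$ is $\kappa_n$-suitable. From now on $V$ is any model of ZFC and $(*)$.

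\medskip
Define an iteration $j_{mn}:M_m\to M_n$ $(m\leq n<\omega)$ as follows. Let $M_0=V$, and let $j_m=j_{m,m+1}$ be the embedding of Lemma \ref{emb}, formed in $M_m$ from $j_{0m}(W_m)$. Set
\[
\rho_m=j_{0m}(\kappa_m),\qquad\tau_m=j_{0,m+1}(\lambda_m),\qquad\tau_{-1}=\omega,\qquad\tau=\sup_m\tau_m .
\]
If $\delta_m=i_{W_m}(\lambda_m)$ is computed in $V$, then $\tau_m=j_{0m}(\delta_m)$ by elementarity. The following hold in $M_m$.
\begin{enumerate}
\item[(I1)] $\tau_{m-1}<\rho_m<\crit(j_m)<\tau_m$, where $\rho_0=\omega_1$ and $\rho_m=\tau_{m-1}^{+r}$ for $m>0$.
\item[(I2)] $M_{m+1}$ is closed under sequences of length less than $\rho_m$.
\item[(I3)] $\cf(\tau_m)=\rho_m$, while $\tau_m$ is inaccessible in $M_n$ for all $n>m$.
\end{enumerate}
Hence the models $M_n$, $n\geq m$, have the same sequences of ordinals of length less than $\rho_m$. They therefore agree on the cardinals up to $\rho_m$ and on the poset
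\[
\qo_m=\Coll(\rho_m,{<}\tau_m).
\]

\subsection{Collapsing along the iteration}

In $V$ let $\po_n=\Coll(\kappa_n,{<}\delta_n)$, so that $j_{0n}(\po_n)=\qo_n$. Using full support products, let
\[
\T_m=j_{0m}\Bigl(\prod_{n\geq m}\po_n\Bigr),\qquad\T'_m=j_{0m}\Bigl(\prod_{n>m}\po_n\Bigr).
\]
Thus $\T_m=\qo_m\times\T'_m$ and $j_m(\T'_m)=\T_{m+1}$. In $M_m$, the poset $\T_m$ is $\rho_m$-closed. The poset $\T'_m$ is $\crit(j_m)^+$-closed there, because $\kappa_{m+1}>\lambda_m$.

Let $H_0\subseteq\T_0$ be generic over $V$. Given $H_m\subseteq\T_m$ generic over $M_m$, write $H_m=G_m\times H'_m$, and let $H_{m+1}$ be the filter on $\T_{m+1}$ generated by $j_m[H'_m]$. It is generic over $M_{m+1}$ by Lemma \ref{emb}(4), and
\begin{equation}\label{incl}
M_{m+1}[H_{m+1}]\subseteq M_m[H'_m].
\end{equation}
Write $\qo_{<m}=\prod_{n<m}\qo_n$ and $G_{<m}=\prod_{n<m}G_n$, and define
\[
N_m=M_m[H_m][G_{<m}].
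\]

\begin{lemma}\label{models}
For every $m<\omega$:
\begin{enumerate}
\item[(1)] $G_{<m}$ is $\qo_{<m}$-generic over $M_m[H_m]$, and $N_{m+1}\subseteq N_m$.
\item[(2)] In $M_{m+1}[H_{m+1}]$, $\tau_m$ is regular and $\qo_{<m+1}$ is $\tau_m$-c.c. In $N_{m+1}$ we have $\tau_m=\aleph_{(r+1)m+2}$.
\item[(3)] $N_{m+1}$ is closed under $\tau_{m-1}$-sequences in $N_m$.
\item[(4)] An ordinal of cofinality at most $\tau_{m-1}$ in $N_m$ has cofinality at most $\tau_{m-1}$ in $M_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $m$, the case $G_{<0}$ being trivial. If $G_{<m}$ is generic over $M_m[H'_m][G_m]$, then $G_{<m+1}$ is generic over $M_m[H'_m]$ by the product lemma. By \eqref{incl} it is generic over $M_{m+1}[H_{m+1}]$, and $N_{m+1}\subseteq M_m[H'_m][G_{<m+1}]=N_m$.

(2) The filter $H_{m+1}$ adds no sequences of ordinals of length less than $\rho_{m+1}$. So in $M_{m+1}[H_{m+1}]$ the cardinals $\tau_0,\dots,\tau_m$ are inaccessible, and $\qo_{<m+1}$ is the usual product
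\[
\Coll(\omega_1,{<}\tau_0)\times\Coll(\tau_0^{+r},{<}\tau_1)\times\dots\times\Coll(\tau_{m-1}^{+r},{<}\tau_m).
\]
Both claims follow.

(3) and (4). Let $s\in N_m$ be a $\tau_{m-1}$-sequence of ordinals, and let $\dot s\in M_m[H_m]$ be a $\qo_{<m}$-name for it. Consider the partial function
\[
R(q,\xi)=\beta\iff q\Vdash\dot s(\xi)=\beta
\]
from $\qo_{<m}\times\tau_{m-1}$ to the ordinals. The set $\qo_{<m}\times\tau_{m-1}$ has size $\tau_{m-1}<\rho_m$ in $M_m$. Hence $R\in M_m$ by the closure of $\T_m$, and then $R\in M_{m+1}$ by (I2). So $s\in M_{m+1}[G_{<m}]\subseteq N_{m+1}$. This proves (3), since $N_{m+1}$ satisfies Choice. Since $\rng(s)\subseteq\rng(R)\in M_m$, it also proves (4).
\end{proof}

\subsection{The intersection model}

Let
\[
N=\bigcap_{m<\omega}N_m .
\]
From stage $m$ onward, the construction depends only on $M_m$ and on the parameters $j_{0m}(\la W_n\ra_n)$, $H_m$ and $G_{<m}$. So $N_m$, with its ground model $M_m$ as a predicate, can define the models $N_n$ for $n\geq m$ uniformly. In particular it can define $N$.

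\begin{lemma}\label{inter}
$N$ is an inner model of ZF. For every $m<\omega$, $N$ is closed under $\tau_{m-1}$-sequences in $N_m$, and $\tau_m$ is a regular cardinal of $N$ equal to $\aleph^N_{(r+1)m+2}$.
\end{lemma}

\begin{proof}
The class $N$ is transitive, contains the ordinals, and is closed under the G\"odel operations. The set of elements of $N$ of rank less than $\alpha$ belongs to every $N_m$, and hence to $N$. So $N$ is almost universal, and it satisfies ZF by \cite[Theorem 13.9]{Je}.

A $\tau_{m-1}$-sequence of elements of $N$ which lies in $N_m$ lies in every later $N_n$, by induction using Lemma \ref{models}(3). So it lies in $N$. In particular $N$ and $N_{m+1}$ have the same $\tau_m$-sequences of ordinals, and the last claim follows from Lemma \ref{models}(2).
\end{proof}

By the case $m=0$, the sequence $\vec\tau$ is in $N$, and $\prod_n\tau_n$ is the same in $N$ and in every $N_m$. Define
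\[
D_m=\Bigl\{t\in\prod_n\tau_n\Bigm| t(n)\in\rng(j_{mn})\text{ for all }n\geq m\Bigr\},\qquad D=\bigcup_{m<\omega}D_m.
\]
The sets $D_m$ increase with $m$, and $\la D_n\mid n\geq m\ra\in N_m$. Hence $D$ belongs to every $N_m$, and so $D\in N$.

\begin{proposition}\label{key}
In $N$, the set $D$ is a bounding set for $\vec\tau$.
\end{proposition}

\begin{proof}
We check the three clauses of Definition \ref{bdg}.

\medskip\noindent
(a) For $k<n$, the cofinality of $j_{0k}(\delta_n)$ in $M_k$ is $j_{0k}(\kappa_n)>\crit(j_k)$, so $j_k$ is continuous at $j_{0k}(\delta_n)$. Therefore $j_{0n}[\delta_n]$ is cofinal in $\tau_n$. It follows that every member of $\prod_n\tau_n$ is dominated pointwise by a member of $D_0$.

\medskip\noindent
(b) Let $\la t_i\mid i<\mu\ra\in N$ and $t$ be as in the clause. Since $N$ is closed under $\omega$-sequences in $N_0$, the cofinality of $\mu$ in $N_0$ is uncountable. So $I=\{i<\mu\mid t_i\in D_m\}$ is unbounded in $\mu$ for all large $m$. Fix such an $m$ for which $\mu\leq\tau_{m-1}$ and the hypothesis of the clause holds at every $n\geq m$. Note that $I\in N_m$.

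Let $n>m$, and write $t_i(n)=j_{mn}(\beta_i)$ for $i\in I$. The sequence $\la\beta_i\mid i\in I\ra$ belongs to $N_m$. Let $\beta$ be its supremum. Either $\beta$ is one of the $\beta_i$, or by Lemma \ref{models}(4) its cofinality in $M_m$ is at most $\tau_{m-1}<\crit(j_{mn})$. In both cases
\[
j_{mn}(\beta)=\sup_{i\in I}j_{mn}(\beta_i)=t(n).
\]
Thus $t\in D_m$.

\medskip\noindent
(c) Let $\la F_d\mid d<\omega\ra\in N$, where $F_d:[\tau]^{<\omega}\to\tau_d$. We show that for each $d$ the set
\[
A_d=\{F_d(t[u])\mid t\in D_d,\ u\subseteq\omega\setminus(d+1)\text{ finite}\}
\]
is bounded in $\tau_d$. This suffices: the function $b(d)=\sup(A_d)+1$ is then in $N_0$, hence in $N$, and each $t\in D$ belongs to $D_d$ for all large $d$.

Fix $d$. Let $S$ be the set of functions $s$ from a finite set $u\subseteq\omega\setminus(d+1)$ to the ordinals such that $j_{d+1,n}(s(n))<\tau_n$ for all $n\in u$. For such $s$ put
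\[
s^*=\{j_{d+1,n}(s(n))\mid n\in u\}.
\]
Both $S$ and the map $s\mapsto s^*$ belong to $M_{d+1}$. As $F_d\in N_{d+1}$, the map $s\mapsto F_d(s^*)$ belongs to $N_{d+1}$. By the chain condition in Lemma \ref{models}(2), there is $B:S\to\tau_d$ in $M_{d+1}[H_{d+1}]$ with $F_d(s^*)\leq B(s)$ for all $s\in S$.

If $t\in D_d$ and $u\subseteq\omega\setminus(d+1)$ is finite, define $x$ on $u$ by $t(n)=j_{dn}(x(n))$. Then $j_d(x)\in S$ and $j_d(x)^*=t[u]$. So it is enough to show that $B$ is bounded on $S\cap\rng(j_d)$.

Suppose not. By \eqref{incl} we have $B\in M_d[H'_d]$, and $\cf(\tau_d)\leq\rho_d$ in that model by (I3). So $M_d[H'_d]$ contains a sequence $\vec x=\la x_\xi\mid\xi<\rho_d\ra$ of elements of $M_d$ such that $j_d(x_\xi)\in S$ and the ordinals $B(j_d(x_\xi))$ are cofinal in $\tau_d$. Now $\rho_d<\crit(j_d)$. This gives $\vec x\in M_d$, by the closure of $\T'_d$, and it also gives
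\[
\la j_d(x_\xi)\mid\xi<\rho_d\ra=j_d(\vec x)\in M_{d+1}.
\]
Thus $B\circ j_d(\vec x)$ is a cofinal map from $\rho_d$ into $\tau_d$ which lies in $M_{d+1}[H_{d+1}]$. This contradicts the regularity of $\tau_d$ in that model.
\end{proof}

\subsection{Back to ZFC}

It remains to well-order $\power(\tau)^N$ without enlarging it. In $N$, let $\mathbb R$ be the poset of injective functions from an ordinal into $\power(\tau)$, ordered by extension. It is a set by Hartogs' theorem.

\begin{lemma}\label{dist}
In $N$, the intersection of $\tau$ many dense open subsets of $\mathbb R$ is dense. Consequently $\mathbb R$ adds no subsets of $\tau$ to $N$.
\end{lemma}

\begin{proof}
First let $\la O_\xi\mid\xi<\tau_{m-1}\ra\in N$ be a sequence of dense open sets, and let $p_0\in\mathbb R$. Using Choice in $N_m$, build a chain $\la p_\xi\mid\xi\leq\tau_{m-1}\ra$ with $p_{\xi+1}\in O_\xi$, taking unions at limit stages. At each limit stage the chain built so far belongs to $N$ by Lemma \ref{inter}, so its union is a condition. The last condition lies in every $O_\xi$.

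Given $\la O_\xi\mid\xi<\tau\ra\in N$, each set $\bigcap_{\xi<\tau_n}O_\xi$ is therefore dense and open. The case $m=0$ shows that the intersection of these $\omega$ sets is dense. For the last claim, take a name $\dot x$ for a subset of $\tau$ and let $O_\xi$ consist of the conditions deciding $\xi\in\dot x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Force with $\mathbb R$ over $N$. The union $g$ of the generic filter is a bijection from an ordinal onto $\power(\tau)^N$. Regard the members of $D$ as subsets of $\tau$ by means of G\"odel pairing. Let $A\in N[g]$ be a set of ordinals coding the relation $\{(\alpha,\xi)\mid\xi\in g(\alpha)\}$ and the set $g^{-1}[D]$. Then $L[A]$ is a model of ZFC containing $D$, and by Lemma \ref{dist},
\[
\power(\tau)^N\subseteq\power(\tau)^{L[A]}\subseteq\power(\tau)^{N[g]}=\power(\tau)^N.
\]
The statements ``$\tau_n=\aleph_{(r+1)n+2}$'' and ``$D$ is a bounding set for $\vec\tau$'' quantify only over objects coded by subsets of $\tau$. They hold in $N$ by Lemma \ref{inter} and Proposition \ref{key}, so they hold in $L[A]$. By Lemma \ref{reduction}, $L[A]$ satisfies ABSP with respect to $\la\aleph_{(r+1)n+2}\mid n<\omega\ra$.
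\end{proof}

\section{Open questions}\label{sec:open}

The first two questions are versions of problems posed in \cite{AB}.
\begin{enumerate}
\item Can the construction be adapted to give ABSP on a tail of the $\aleph_n$'s? This would be the case $r=0$. The poset $\T'_m$ would then add subsets of $\crit(j_m)$, and Lemma \ref{emb}(4) would no longer apply.
\item Does a longer iteration give the analogue of ABSP at a singular cardinal of uncountable cofinality?
\item Is there a comparably short proof of the lower bound \cite[Theorem 5]{AB}?
\end{enumerate}

\end{document}
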